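\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\UU}{U}
\newcommand{\F}{\mathbb{F}_2}\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\tS}{\tilde S}\newcommand{\tM}{\tilde M}
\newcommand{\cC}{\mathcal C}\newcommand{\cY}{\mathcal Y}

\title{All maximal stabilisers of twisted character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

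\begin{document}
\begin{abstract}
For every simply connected almost simple group $G$, every central element $z$ and every genus $g>1$, we classify the maximal stabilisers of $z$-twisted surface group representations. Shu constructed one such group for each $(G,z)$; for $z\ne1$ it is the only one just in type $A$. Every maximal stabiliser comes from genus one, with two exceptions: a family of subgroups of $\Spin_{2\ell}$ defined by Hamming codes, and one subgroup of $E_7$. Each component of the corresponding strata has a finite \'etale cover by a product of a torus and generic type $A$ character varieties.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A character variety is partitioned according to the automorphism groups of the local systems that it parametrises, and its deepest singularities occur where these groups are maximal. On the component of the trivial local system there is just one maximal group. For the other components, the problem of finding the maximal groups was raised by Shu \cite{Shu}, in connection with the study of singularities in \cite{Shu0}. We solve it in all types.

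Let $G$ be a simply connected almost simple complex group, let $z\in Z_G$, and let $\Pi$ be the fundamental group of a compact Riemann surface of genus $g\ge2$. Put
$$
\Rep_z(\Pi,G)=\Big\{(A_i,B_i)_i\in G^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=z\Big\},\qquad \Ch_z(\Pi,G)=\Rep_z(\Pi,G)/\!\!/G.
$$
By a \emph{stabiliser} we mean the isotropy group of a point of $\Rep_z(\Pi,G)$ with closed orbit. It is \emph{maximal} if no other stabiliser contains it. We assume $z\neq1$, since otherwise $G$ is the only maximal stabiliser.

In \cite[Theorem A]{Shu}, one maximal stabiliser, called $G_z$ or $G_z'$, is constructed for each $(G,z)$. It has the largest possible rank. Our main theorem gives all of them. Let $\epsilon$ generate the kernel of $\Spin_N\to\SO_N$, and for an orthogonal transformation $h$ define $d(h)\in\F$ by $\det h=(-1)^{d(h)}$. A tilde on a root system indicates short roots.

\begin{ThmA}\label{A}
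The following list contains every conjugacy class of maximal stabilisers exactly once.
\begin{itemize}
\item[(A)] $G=\SL_n$, $z$ of order $e$: the group $\{h\otimes 1_e\mid h\in\GL_{n/e},\ (\det h)^e=1\}$.
\item[(C)] $G=\Sp_{2\ell}$: the groups $\OO_a\times\Sp_b$ acting on two copies of $\C^a\oplus\C^b$, where $a+b=\ell$ and $b$ is even.
\item[(BD)] $G=\Spin_N$, $N\ge5$, $z=\epsilon$: the inverse images of
$$
\{(h_0,\dots,h_3)\in\OO_{n_0}\times\dots\times\OO_{n_3}\mid d(h_0)=\dots=d(h_3)\},
$$
for the unordered quadruples of integers $n_i\ge0$ with sum $N$ and at least three odd entries.
\item[(D)] $G=\Spin_{2\ell}$, $z\ne\epsilon$: the inverse images of
$$
\Big\{(h_v)\in\Sp_{n_0}\times\prod_{v\in\F^r\setminus0}\OO_{n_v}\ \Big|\ \sum_{v\ne0} d(h_v)\,v=0\Big\},
$$
acting on two copies of $\bigoplus_v\C^{n_v}$. Here $0\le r\le 2g$, and $(n_v)_{v\in\F^r}$ is taken up to $\GL_r(\F)$, subject to
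$$
n_0\ge0\text{ even},\qquad n_v\ge1\ \ (v\ne0),\qquad \sum n_v=\ell,\qquad\sum n_vv=0 .
$$
The case $r=1$, $n_1=2$ is omitted. Each datum defines an $\OO_{2\ell}$-conjugacy class, which contains exactly one $G$-conjugacy class of stabilisers.
\item[(E6)] $G=E_6$: two groups, $Z_G\times G_2$ and $Z_G\times\PGL_3$.
\item[(E7)] $G=E_7$: nine groups $S_1,\dots,S_9$, defined in \S\ref{ell} and \S\ref{S9}, with the following invariants.
\end{itemize}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
&$S_1$&$S_2$&$S_3$&$S_4$&$S_5$&$S_6$&$S_7$&$S_8$&$S_9$\\\hline
roots&$F_4$&$C_4$&$B_3\tilde A_1$&$\tilde A_3A_1$&$\tilde D_4$&$B_2\tilde A_1^2$&$A_2$&$\tilde A_1^2$&$\emptyset$\\\hline
rank&$4$&$4$&$4$&$4$&$4$&$4$&$4$&$4$&$2$\\\hline
$|\pi_0|$&$2$&$2$&$2$&$2$&$2$&$2$&$4$&$4$&$16$\\\hline
\end{tabular}
\end{center}
\end{ThmA}

Shu's groups are the entries $a=\ell$ in (C), $(N-3,1,1,1)$ in (BD), $r=0$ or $(n_v)=(\ell-3,1,1,1)$ in (D), and the first entry in the other types. Their properties do not extend to the whole list. The identity component of a maximal stabiliser can be a torus, and its rank need not be maximal. The list also depends on the genus. For instance, if $\ell=2^r-1$ with $2\le r\le2g$, then $\Spin_{2\ell}$ has a \emph{finite} maximal stabiliser, a double cover of the Hamming code of length $\ell$.

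Let $\Ch_z(\Pi,G)_{(S)}$ be the Luna stratum of closed orbits with stabiliser conjugate to $S$. A \emph{generic type $A$ character variety} is a twisted character variety for $\SL_e$ whose twist has order $e$. By \cite[Theorem B]{Shu}, the stratum of Shu's group is a disjoint union of products of these. In general, tori appear as well.

\begin{ThmA}\label{B}
Let $S$ be any maximal stabiliser and let $M=C_G(S)$. Then $S$ has finite centre. The stratum $\Ch_z(\Pi,G)_{(S)}$ is closed, is isomorphic to $\Rep_z(\Pi,M)/N_G(S)$, and is smooth of pure dimension $(2g-2)\dim M$. Each of its components has a finite \'etale cover by a product of an algebraic torus and generic type $A$ character varieties of finite covers of the surface.
\end{ThmA}

In types $B_\ell$ and $C_{2m}$ the stabiliser of largest dimension is not $G_z$, and its stratum consists of $2^{2g}-1$ tori (Corollary \ref{dim}).

Here is the strategy. The classical groups are treated in \S\ref{class} by decomposing the natural module. For $E_6$ and $E_7$, we first find the maximal centralisers of \emph{$z$-pairs}, that is, of pairs $(a,b)$ with $[a,b]=z$. It then remains to decide when $z$ is a product of commutators in $C_G(S)$ without being a single commutator. A Sylow argument puts $S$ and $C_G(S)$ in a proper subgroup of maximal rank. The only difficult such subgroup is $D_6A_1\subset E_7$, and it produces $S_9$.

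The moduli space of $z$-pairs was determined by Schweigert \cite{Sch} and Borel--Friedman--Morgan \cite{BFM}, and \S\ref{ell} rests on their work and on \cite{Shu}. Witten \cite{Wit} analysed $z$-pairs in $\Spin_{4n}$ and their unbroken symmetry groups; our \S\ref{half} extends his decomposition into planes to higher genus. The use of binary codes for subgroups of spin groups goes back to Wood \cite{Wood}. For finite groups, the gap between commutators and products of commutators underlies the Bogomolov multiplier \cite{Bog}, where reduction to Sylow subgroups is standard.

\section{Preliminaries}

\subsection{Admissible and elliptic subgroups}\label{adm}
Reductive groups may be disconnected. Characters with values in $\{\pm1\}$ are written additively, and $U\sigma$ is the twist of a module $U$ by a character $\sigma$. Let $S\subset G$ be reductive and put $M=C_G(S)$. We call $S$ \emph{admissible} if $z\in[M,M]$, and \emph{elliptic} if $M$ contains a $z$-pair. Stabilisers are admissible.

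By the slice theorem \cite{Luna}, the isotropy group of a point is conjugate into that of the closed orbit in its orbit closure. So every subgroup fixing a point of $\Rep_z(\Pi,G)$ lies in a stabiliser. Theorem \ref{A} therefore amounts to three assertions in each type:
\begin{itemize}
\item[(1)] every listed group fixes a point of $\Rep_z(\Pi,G)$;
\item[(2)] every stabiliser is conjugate into a listed group;
\item[(3)] no listed group is conjugate into another.
\end{itemize}

\subsection{Commutators}
If $u,u'$ lie in an abelian normal subgroup $Q$ on which the actions of $A$ and $B$ commute, then, writing $Q$ additively,
\begin{equation}\label{comm}
[Au,Bu']\,[A,B]^{-1}=A(1-B)u+B(A-1)u'.
\end{equation}

\begin{Lem}\label{meta}
Let $M_0$ be normal in a group $M$, let $D=[M_0,M_0]$, and let $c\in[M,M]$.
\begin{itemize}
\item[(i)] If $M/M_0$ is generated by $B$, then $c\in[A,B]D$ for some $A\in M_0$.
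\item[(ii)] If $M/M_0\cong\F^2$ is generated by $A,B$, then $c$ lies in $[u,A][u',B]D$ or in $[Au,Bu']D$ for some $u,u'\in M_0$.
\end{itemize}
\end{Lem}
\begin{proof}
Work modulo $D$. The map $u\mapsto[u,B]$ is an endomorphism of $Q=M_0/D$ with normal image $[Q,B]$. In (i) the quotient by $[Q,B]$ is abelian. In (ii) the quotient by $[Q,A][Q,B]$ has derived group $\{1,[A,B]\}$, and we apply \eqref{comm}.
\end{proof}

\begin{Lem}\label{lift}
Let $N$ be a closed connected normal subgroup of a compact Lie group $M$. Let $c\in Z_M$ and $[A,B]\in cN$. Suppose that $A,B$ have no common nonzero fixed vector in the Lie algebra of $Z_N$. Then $[A',B']=c$ for some $A'\in AN$ and $B'\in BN$.
\end{Lem}
\begin{proof}
Applying \eqref{comm} to the torus $N/[N,N]$, we reduce to semisimple $N$. The space of $N$-conjugacy classes in $AN$ is a space of twisted conjugacy classes. For a simply connected group such a space is a convex polytope (see \cite{Mei}), so ours is the quotient of a convex polytope by a finite group of symmetries. The map $a\mapsto cBaB^{-1}$ acts on it, and has a fixed point by the Lefschetz theorem. Thus $A'=c(nB)A'(nB)^{-1}$ for some $A'\in AN$ and $n\in N$.
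\end{proof}

\begin{Lem}\label{sylow}
Let $M$ be a compact Lie group and let $z\in Z_M\cap[M,M]$ have prime order $p$. Then $z\in[P,P]$ for a closed subgroup $P$ such that $P^\circ$ is a torus and $P/P^\circ$ is a $p$-group.
\end{Lem}
\begin{proof}
Let $T$ be a maximal torus, $N=N_M(T)$, and $P/T$ a Sylow $p$-subgroup of $N/T$. Then $z\in P$. Suppose that a character $\lambda$ of $P$ has $\lambda(z)\ne1$. Composing with the transfer gives a character $\lambda'$ of $N$ with $\lambda'(z)=\lambda(z)^{[N:P]}\ne1$. Let $H=[M^\circ,M^\circ]$ and let $N_1\subset N$ be the stabiliser of a Weyl chamber. Then $M/H\cong N_1/(T\cap H)$, and $\lambda'$ is trivial on $T\cap H\subset[N,N]$. We obtain a character of $M$ which is nontrivial on $z$, a contradiction.
\end{proof}

\subsection{Centralisers in spin groups}\label{spin}
Let $V'\subset V$ be a nondegenerate subspace of even dimension. Write $-1_{V'}$ for the isometry which is $-1$ on $V'$ and $1$ on its orthogonal complement. Its lifts to $\Spin(V)$ are Clifford volume elements of $V'$. Hence
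\begin{equation}\label{sign}
\text{if $h\in\SO(V)$ preserves $V'$, lifts of $h$ and $-1_{V'}$ have commutator }\epsilon^{d(h|V')}.
\end{equation}

Let $S\subset\Spin(V)$ be reductive, with centraliser $M$. The centraliser of $S$ in $\OO(V)$ is a product of groups $\OO_k$, $\Sp_k$, $\GL_k$, acting on the multiplicity spaces of the orthogonal, symplectic and non-self-dual irreducible constituents respectively. The group $M^\circ$ maps onto its identity component.

Write the sum of the orthogonal constituents as an orthogonal sum $\bigoplus_{i\in I}U_i$ of irreducible modules. Call $U_i$ \emph{odd} or \emph{even} according to its dimension. Identify $c\in\F^I$ with $-1_{V_c}$, where $V_c=\bigoplus_{c_i=1}U_i$, and put
$$
\cC=\Big\{c\in\F^I\ \Big|\ \sum c_i\dim U_i=0,\ \sum c_i\det U_i=0\Big\},\qquad \langle c,c'\rangle=\sum c_ic_i'\dim U_i\in\F .
$$
Let $\Delta\subset\Spin(V)$ be the inverse image of $\cC$. We use the same letter for $c\in\cC$ and for a lift of it. By \eqref{sign}, $M=M^\circ\Delta$ and $[c,c']=\epsilon^{\langle c,c'\rangle}$.

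\begin{Lem}\label{form}
The image of $[M,M]$ in $\SO(V)$ is the product of the groups $\SO_k$, $\Sp_k$, $\SL_k$, where a factor $\SO_2$ is omitted if $M$ has determinant one on that multiplicity space. Moreover, $\epsilon\in[M,M]$ if and only if the form $\langle\,,\rangle$ is nonzero on $\cC$.
\end{Lem}
\begin{proof}
Only the last ``only if'' needs an argument. Suppose that the form vanishes. If $U_i\cong U_j$ are odd and $i\ne j$, then the vector with support $\{i,j\}$ lies in $\cC$, so $c_i=c_j$ for all $c\in\cC$. Thus odd constituents have multiplicity at most two and contribute no factor to the product. Every other factor acts, with determinant one, on a pair of dual isotropic subspaces. So the product lies in a subgroup $\SL_n\subset\SO(V)$, which lifts to $\Spin(V)$. Since $\Delta$ is abelian, $[M,M]=[M^\circ,M]$ is connected. It therefore lies in this lift and does not contain $\epsilon$.
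\end{proof}

By complexification the same statements hold for compact groups, with the $U_i$ being the absolutely irreducible real constituents.

\section{Stabilisers in classical groups}\label{class}

In this section $V$ is the natural module and $S$ is the stabiliser of $\rho$. The arguments are valid for $g\ge1$. If $z$ acts on $V$ as a scalar of order $e$, then every multiplicity of the $S$-module $V$ is divisible by $e$, because $z$ is a product of commutators on each multiplicity space.

We use two standard facts. Linearly isomorphic orthogonal (or symplectic) modules are isometric. An irreducible orthogonal module has even multiplicity in any symplectic module, and vice versa.

\subsection{Cases (A) and (C)}
In case (A) we have $V\cong U\otimes\C^e$. So $S$ is conjugate into the listed group, which commutes with a $z$-pair in $\SL_e$.

In case (C) we have $V\cong U\oplus U$ with $U$ self-dual. Write $U=U_o\oplus U_s$ with $U_o$ orthogonal and $U_s$ symplectic. Then $V$ is isometric to $(U_o\otimes W_s)\oplus(U_s\otimes W_o)$, where $W_s$ is a symplectic plane and $W_o$ an orthogonal plane. This gives (2). Both $\Sp_2$ and $\OO_2$ contain anticommuting pairs, which gives (1). For a listed group, $U_o$ and $U_s$ are irreducible or zero, so $U$ has only one decomposition of this kind. This gives (3).

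\subsection{Case (BD)}
By Lemma \ref{form}, $S$ commutes with two elements $c,c'\in\Delta$ with $\langle c,c'\rangle=1$. Their joint eigenspaces with signs $(-,-)$, $(-,+)$, $(+,-)$ have odd dimension. By \eqref{sign}, the centralisers of such pairs are exactly the listed groups. This proves (1) and (2).

A listed group acts irreducibly on each of its three or four nonzero summands. Its determinant is trivial on each summand if there are three, and nontrivial on each if there are four. Suppose that one listed group lies in another. If they have equally many summands, the quadruples agree. Otherwise the smaller group has four and the larger has three. One of these three stays irreducible, and comparing determinants gives a contradiction. This proves (3).

\subsection{Case (D)}\label{half}
Here $z$ acts as $-1$, and conjugation by a reflection exchanges $z$ and $z\epsilon$. Suppose that a reductive group is admissible for both. By Lemma \ref{form} it has an odd orthogonal constituent, so its image in $\SO(V)$ commutes with an isometry of determinant $-1$. It follows that an admissible group which is $\OO(V)$-conjugate into an admissible listed group is $G$-conjugate into it. So we may work up to $\OO(V)$-conjugacy.

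\emph{Proof of (1).} Put $U_v=\C^{n_v}$ and $V=\bigoplus U_v\otimes W_v$, where $W_0$ is a symplectic plane and the other $W_v$ are orthogonal planes. Consider $(m_v)\in\Sp(W_0)\times\prod\OO(W_v)$ such that $d(m_v)=\xi(v)$ for a linear form $\xi$ on $\F^r$. It has determinant one, and by \eqref{sign} its lifts commute with the listed group. As $r\le2g$, we can choose $2g$ such elements whose forms $\xi$ span the dual of $\F^r$. On each $W_v$ with $v\ne0$ one of them is then a reflection, so we can arrange that the product of commutators is $-1$ on every $W_v$. In $\Spin(V)$ this product is $z$ or $z\epsilon$.

\emph{Proof of (2).} Let $E_j$ run through the isomorphism classes of orthogonal constituents of the $S$-module $V$, with multiplicities $2k_j$. Let $\chi_j\in\mathcal H:=H^1(\Pi,\F)$ be the determinant of $\rho$ on the $j$-th multiplicity space. By \S\ref{spin},
$$
\sum_j(\dim E_j)\chi_j=0,\qquad\sum_j d(h|E_j)\chi_j=0\quad(h\in S).
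$$
If $k_j=1$ then $\chi_j\ne0$, since $\SO_2$ is abelian. So in all cases $\chi_j$ is a sum of exactly $k_j$ nonzero elements of $\mathcal H$. Write $V\cong U\oplus U$, and label the $k_j$ copies of $E_j$ in $U$ by these elements.

Choose a subspace $\mathcal H'\subset\mathcal H$ which is maximal among those containing no label, and identify $\mathcal H/\mathcal H'$ with $\F^r$. By maximality, every $v\ne0$ is the image of a label. Let $U_v$ be the sum of the copies whose label maps to $v$. Let $U_0$ be the remaining part of $U$; it is self-dual without orthogonal constituents, hence symplectic. The displayed relations place $S$ in the group with $n_v=\dim U_v$. If $r=1$ and $n_1=2$, then $S$ acts on $U_1$ through $\SO_2\subset\Sp_2$, and we can take $r=0$ instead.

\emph{Proof of (3).} For a listed group, every nonzero $U_v$ is irreducible. Indeed, if $r\geq2$ the group maps onto $\OO(U_v)$ for each $v\ne0$, and if $r=1$ then $n_1\ge4$. Suppose that it lies in the group with data $(r',n')$. There is then a surjection $\phi:\F^r\to\F^{r'}$ with $\phi(0)=0$ and $U'_w\cong\bigoplus_{\phi(v)=w}U_v$. Elements which are reflections on exactly $U_v$, $U_{v'}$ and $U_{v+v'}$ show that $\phi$ is linear. Since $U_0'$ is symplectic, $\ker\phi$ has an even number of nonzero vectors. So $\phi$ is an isomorphism.

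Applying this section with $g=1$, we see that the listed groups are elliptic, except for those in (D) with $r\ge3$. These require $\ell\ge7$.

\section{Stabilisers in exceptional groups}

Let $G$ be $E_6$ or $E_7$, and let $p=3$ or $2$ be the order of $z$.

\subsection{Elliptic subgroups}\label{ell}
We use the following facts from \cite[\S\S3.2, 4.1, 4.3]{Shu}.
\begin{itemize}
\item There is a Levi subgroup $L$ with $[L,L]=\SL_3^2$ or $\SL_2^3$, containing $z$ as an element of order $p$ in each factor. With $T=Z_L^\circ$, we have $Z_L=T\times Z_G$.
\item The diagonal $\SL_p\subset[L,L]$ has connected centraliser $J$ of type $G_2$ or $F_4$. The torus $T$ is maximal in $J$, and $N_G(T)/L$ is the Weyl group $W$ of $J$.
\item The nonzero weights of $T$ on $\mathfrak g$ are the roots of $J$. A weight space is a line for a long root, and is the $\SL_p$-module $\mathfrak{gl}_p$ for a short root.
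\end{itemize}
Fix a $z$-pair $(a_0,b_0)$ in $\SL_p$. Every $z$-pair with closed orbit is conjugate to $(a_0s,b_0t)$ for some $s,t\in T$; see \cite[\S4.2]{BFM} and \cite[Proposition 6.2.1]{LNY}.

Let $\Psi$ consist of the long roots of $J$ and $p$ times the short roots. It is a root system of the same type, with lengths interchanged. The group $\Xi=T\cap[L,L]$ has order $3$ or $4$ and is the common kernel of $\Psi$. So $\bar T=T/\Xi$ is a maximal torus of a group $J'\cong J$ with roots $\Psi$.

Let $\Theta\subset\bar T$ be generated by the images of $s$ and $t$. Let $W_\Theta$ be its pointwise stabiliser, and $\Psi_\Theta$ the set of roots trivial on it. The centraliser $S$ of $(a_0s,b_0t)$ satisfies
\begin{equation}\label{cent}
C_S(T)=T\times Z_G,\qquad N_S(T)/C_S(T)=W_\Theta,
\end{equation}
and its roots are the roots of $J$ proportional to elements of $\Psi_\Theta$. Indeed, \eqref{cent} holds because a $z$-pair in $[L,L]$ is irreducible and unique up to conjugacy. The claim on roots holds because $\mathfrak{gl}_p$ is the regular representation of $\langle a_0,b_0\rangle/Z_G$.

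\begin{Prop}\label{ellprop}
Up to conjugacy, the maximal elliptic subgroups are the two groups in {\rm(E6)} and the groups $S_1,\dots,S_8$ in {\rm(E7)}.
\end{Prop}
\begin{proof}
Let $S$ as above be maximal elliptic. A cocharacter of $T$ fixed by $W_\Theta$ is central in $S$. If it were nontrivial, we could multiply $s,t$ by values of it so as to create a new root, which would enlarge $S$. So $W_\Theta$ has no nonzero fixed vector, $Z_S$ is finite, and $\Theta$ is finite.

Raising both members of the pair to a suitable power congruent to $1$ modulo $p^2$, we may assume that $s,t$ are $p$-elements. By maximality this does not change $S$. Two generating pairs of $\Theta$ differ by a matrix in $\GL_2(\mathbb Z_p)$. If $p=2$ or $\Theta$ is cyclic, the determinant can be taken to be $1$ modulo $p$, and so the class of $S$ depends only on $\Theta$. As $J'$ is simply connected, the stabiliser in $W$ of an element of $\bar T$ is generated by reflections. So every element of $\Theta$ has semisimple centraliser in $J'$.

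\emph{Type $E_6$.} Here $\Theta$ is trivial or is the centre of $\SL_3\subset G_2$. This gives $Z_G\times G_2$ and $Z_G\times\PGL_3$. The roots of the latter are the short roots of $J$. They do not form a closed subsystem, so there is no inclusion.

\emph{Type $E_7$.} Take $\Psi=\{\pm e_i\pm e_j,\pm e_i,\frac12(\pm1,\pm1,\pm1,\pm1)\}$. The torsion of $\bar T$ is $\mathbb Q^4/Q^\vee$, where $Q^\vee$ consists of the integer vectors with even sum. The elements of $\Theta$ have order at most $4$, and those of order $4$ are conjugate to $\frac12(1,1,1,0)$. We claim that $\Theta$ is conjugate to one of the following groups, which define $S_1,\dots,S_8$.
\begin{center}\small
\begin{tabular}{|c|l|c||c|l|c|}
\hline
&generators&$\Psi_\Theta$&&generators&$\Psi_\Theta$\\\hline
1&$0$&$F_4$&5&$e_1,\ \frac12(1,1,1,1)$&$D_4$\\
2&$e_1$&$B_4$&6&$e_1,\ \frac12(1,1,0,0)$&$B_2A_1^2$\\
3&$\frac12(1,1,0,0)$&$C_3A_1$&7&$\frac12(1,1,0,0),\ \frac12(1,0,1,0)$&$\tilde A_2$\\
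4&$\frac12(1,1,1,0)$&$A_3\tilde A_1$&8&$\frac12(1,1,1,0),\ \frac12(0,0,1,1)$&$A_1^2$\\\hline
\end{tabular}
\end{center}
The involutions of $\bar T$ are the three conjugates of $e_1$, which form a group with $0$, and the twelve halves of long roots. The group $W$ is transitive on orthogonal pairs of long roots, and on pairs at angle $\pi/3$. So the groups of exponent at most $2$ are rows 1--3 and 5--7. In row 7 there are $12\cdot8$ ordered pairs of generators in the orbit, so $W_\Theta=W(A_2)\times\{\pm1\}$.

Now let $\Theta=\langle s,t\rangle$ with $s$ of order $4$. Then $C_{J'}(s)=(\SL_4\times\SL_2)/\pm1$, with centre $\langle s\rangle$. Lift $t$ to $(t_1,t_2)$. If $W_\Theta$ fixes this lift, then $t$ is central and we have row 4. Otherwise $t_j$ is conjugate to $-t_j$ for $j=1,2$. So $t_2$ has eigenvalues $\pm i$, and $t_1$ has eigenvalues $\pm u,\pm u'$. If these four are distinct, $W_\Theta$ has a fixed vector. So $t_1$ is conjugate to $\mathrm{diag}(1,1,-1,-1)$ up to the centre. This leaves one class, row 8, in which $W(\Psi_\Theta)$ has index two in $W_\Theta$.

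In rows 1--6 the group $W_\Theta$ is generated by reflections; for rows 5 and 6 we use that $C_{J'}(e_1)=\Spin_9$ is simply connected. Hence $S_i=S_i^\circ\times Z_G$ for $i\le6$. By the Borel--de Siebenthal algorithm, none of the root systems of these six groups is a closed subsystem of another, root lengths being respected. The root systems also show that $S_7$ and $S_8$ contain no other $S_i$.

It remains to see that $S_7,S_8$ lie in none of $S_1,\dots,S_6$. It suffices to find in them an element $n$ with $n^2\in zT$. Take $w=-1$ in row 7 and $w=\mathrm{diag}(1,-1,-1,-1)$ in row 8. The group $\Xi$ is $Q^\vee$ modulo the vectors whose coordinates all have the same parity. In both rows, $s/w(s)$ and $t/w(t)$ therefore generate $\Xi$. As $W$ permutes the three involutions of $\Xi$ transitively, each of them is $-1$ in exactly two factors of $\SL_2^3$.

Choose $q\in\langle a_0,b_0\rangle^3\subset\SL_2^3$ with $[q,a_0]=s/w(s)$ and $[q,b_0]=t/w(t)$. No component of $q$ is central, so $q^2=z$. The element $w$ is a product of reflections in long roots of $J$, so it has a representative $n_w\in J$ commuting with $[L,L]$. Then $n=n_wq$ centralises the pair, and $n^2\in zT$.
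\end{proof}

\subsection{The group $S_9$}\label{S9}
In the rest of this section we replace $G$, $S$ and $M$ by compatible maximal compact subgroups. Centralisers and derived groups commute with complexification.

The group $E_7$ has a unique conjugacy class of maximal rank subgroups $R$ of type $A_1^7$. Its factors $\SU(2)_v$ are indexed by $v\in\F^3\setminus0$, and $N_G(R)$ permutes them through $\GL_3(\F)$. The $56$-dimensional module is the sum, over the seven lines $\{v,v',v+v'\}$, of the tensor products of three natural modules. Thus a family of signs $((-1)^{c(v)})_v$ represents $1$ if and only if $c$ is linear, and represents $z$ if and only if $1+c$ is linear. Also $C_G(Z_R)=R$. Two elements $m,s\in R$ commute if and only if
\begin{equation}\label{lin}
[m_v,s_v]=(-1)^{T_v(m,s)}\quad\text{with $T_v(m,s)$ linear in $v$.}
\end{equation}

Fix a basis $v_0,v_1,v_2$ of $\F^3$. Let $F=\{(f_0,f_1,f_2)\in\F^3\mid\sum f_i=0\}$, and fix an embedding $\iota:F\to\SO(3)$ and an involution $\kappa\in\SO(3)$. Define $S_9\subset R$ as the group of elements whose image $(\bar s_v)\in\SO(3)^7$ satisfies, for some $f\in F$,
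$$
\bar s_{v_0}=\kappa^{f_0};\qquad \bar s_{v_i}\in\OO(2),\ d(\bar s_{v_i})=f_i\quad(i=1,2);\qquad\bar s_v=\iota(f)\ \text{ for the other four }v.
$$
Its identity component is a torus of rank two, and it has $16$ components.

\begin{Lem}\label{exotic}
The element $z$ is a product of two commutators in $C_G(S_9)$, but $S_9$ is not elliptic.
\end{Lem}
\begin{proof}
The following applies equally to the complexification. The centraliser lies in $R$. An element $m$ of it has $T_{v_i}(m,s)=h_if_i$ for some $h\in\F^3$. The component $m_{v_0}$ normalises the circle through $\kappa$, and inverts it if and only if $h_0=1$. For $i=1,2$, the image $\bar m_{v_i}$ is the $h_i$-th power of the central involution of $\OO(2)$. The other components lie in a quaternion group and are determined up to sign by \eqref{lin}. All such elements occur.

For two elements $m,m'$, put $\omega_{ij}=h_ih_j'+h_jh_i'$. Their commutator has sign exponent $0$ at $v_1$ and $v_2$, exponent $\omega_{ij}$ at $v_i+v_j$, and exponent $\omega_{01}+\omega_{02}+\omega_{12}$ at $v_0+v_1+v_2$. If it equals $z$, we find that $\omega_{12}=1$, that $\omega_{01}=\omega_{02}=0$, and that $[m_{v_0},m'_{v_0}]=-1$. The first three equations force $h_0=h_0'=0$, contradicting the last.

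On the other hand, $h=(0,1,0)$ and $h'=(0,0,1)$ give the commutator which is $-1$ exactly at $v_1+v_2$ and $v_0+v_1+v_2$. An element of the circle at $v_0$ and an element with $h_0=1$ give $-1$ exactly at $v_0$. The product of these two commutators is $z$.
\end{proof}

\begin{Prop}\label{key}
If $S$ is maximal among admissible subgroups and is not elliptic, then $G=E_7$ and $S$ is conjugate to $S_9$.
\end{Prop}

This will complete the proof of Theorem \ref{A}. Indeed, descending chains of centralisers terminate, so every stabiliser lies in a maximal admissible subgroup. This gives (2). Assertions (1) and (3) follow from Proposition \ref{ellprop}, Lemma \ref{exotic}, and the fact that $S_9$ has rank two.

From now on $S$ is as in Proposition \ref{key}. By maximality,
\begin{equation}\label{max}
S=C_G(\Gamma)\quad\text{for every closed subgroup $\Gamma\subset M$ with $z\in[\Gamma,\Gamma]$.}
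\end{equation}

\subsection{Reduction to $D_6A_1$}
Take $P\subset M$ from Lemma \ref{sylow}, and choose $x\in P$ whose image in $P/Z_G$ is central of order $p$. The homomorphism $[x,\cdot]:P\to Z_G$ is trivial, as there is no $z$-pair. So $x\in S\cap M$ by \eqref{max}, and $K=C_G(x)$ contains $S$ and $M$. Since $z\in[K,K]$, the centre of $[K,K]$ has order divisible by $p$. The classification of inner automorphisms of order $p$ leaves
$$
\SU(6)\UU(1),\quad\SU(3)^3/\mu_3\quad\text{in }E_6;\qquad \SU(8)/\mu_2,\quad(\Spin(12)\times\SU(2))/\mu_2\quad\text{in }E_7 .
$$
In the first case $[M,M]$ is a product of special unitary groups, and Lemma \ref{lift} gives a $z$-pair.

In the other cases let $\tS,\tM$ be the inverse images in the displayed $p$-fold cover. Each $m\in\tM$ has a \emph{degree}, the character $s\mapsto[m,s]\in\mu_p$ of $\tS$. We write
$$
M_0=\{\text{elements of trivial degree}\},\qquad X=\tM/M_0,\qquad D=[M_0,M_0].
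$$
Thus $M_0$ is the centraliser of $\tS$ in the cover. As an $\tS$-module, the natural module of each factor is invariant under twisting by $X$.

Let $K=\SU(3)^3/\mu_3$. Then $D$ is connected and semisimple. If $X$ is cyclic, Lemmas \ref{meta} and \ref{lift} give a $z$-pair. Otherwise each $\C^3$ is irreducible, so $M_0$ is central and $X\cong(\mathbb Z/3)^2$. Then $[\tM,\tM]$ consists of the commutators $[A^i,B]$, where $A,B$ generate $X$, and again there is a $z$-pair. Hence $G=E_7$.

A \emph{block} of a natural module is the sum of the isotypic components of types $U\sigma$, $\sigma\in X$, for an irreducible $\tS$-module $U$ of multiplicity $k$. Let $Y=\{\sigma\in X\mid U\sigma\cong U\}$, choose a complement $Y'$ in $X$, and put $\C[Y']=\bigoplus_{\sigma\in Y'}\sigma$. Let $\cY$ be the group of isometries of $U$ having a degree in $Y$. By Schur's lemma its commutators are $\pm1$, and
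\begin{equation}\label{block}
\text{a complex block is }U\otimes\C[Y']\otimes\C^k,\text{ with $\tM$ acting through }\cY\otimes(\UU(k)\wr Y').
\end{equation}

Let $K=\SU(8)/\mu_2$, where $z$ lifts to $\pm i$. By \eqref{block}, $k|Y'|$ is divisible by $4$ for every block. So there is either one block, or two blocks with $\dim U=1$ and $Y'=X$. In both cases $\C^8\cong U'\otimes(\C\oplus\C\sigma)\otimes(\C\oplus\C\sigma')$ for some $\sigma,\sigma'\in X$. Take $a,b\in\UU(4)$ of order $4$ with $[a,b]=i$. Then $\C^4$ is the regular representation of $\langle a^2,b^2\rangle\cong\F^2$. So $\tS$ is conjugate into $\UU(2)\otimes\langle a^2,b^2\rangle$, and $(1\otimes a,1\otimes b)$ is a $z$-pair in $M$. Only the last $K$ remains.

\subsection{The case of $D_6A_1$}
A \emph{node} is a root subgroup $\SU(2)\subset G$ whose central involution lies in $S\cap M$. We have shown that one exists. The centraliser of its involution is
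$$
(\Spin(V)\times\SU(2))/\langle(\zeta,-1)\rangle,\qquad V=\R^{12},
$$
where $\zeta$ lifts $-1_V$. The lifts of $z$ are $z_+=(\epsilon,-1)$ and $z_-=(\zeta\epsilon,1)$. We use the notation above, and that of \S\ref{spin} for the action of $\tS$ on $V$.

The node is \emph{positive} if $z_+\in[\tM,\tM]$, and \emph{free} if it contains a circle subgroup of $M$. We shall find a positive node, then a free node, and then identify $S$.

\begin{Lem}\label{node}
We have $|X|\in\{2,4\}$ and $D\subset\Spin(V)$. If $|X|=4$, then $\tS$ and $\tM$ project onto a quaternion group in $\SU(2)$, and $M_0$ onto its centre.

The node is free if and only if it is positive with $|X|=2$. In that case $\tS$ has image of order two in $\SO(3)$, every $B\in\tM\setminus M_0$ inverts the circle, and $z_-\notin[\tM,\tM]$.
\end{Lem}
\begin{proof}
If $X=0$, then \S\ref{class}, applied to $\Spin_{12}$ and $\SL_2$, gives a $z$-pair. If $|X|>2$, then $\C^2$ is irreducible and $X$ embeds in $\SO(3)$. This gives the assertions for $|X|=4$.

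Let $X=\{0,\sigma\}$, and take $s\in\tS$ and $B\in\tM$ anticommuting on $\C^2$. In $\SU(2)$, the images of $M_0$ and $\ker\sigma$ lie in the distinct circles $C(s)$ and $C(B)$. These images commute, so one of them is central. If that of $\ker\sigma$ is not central, then $\tM$ has finite abelian image, and the node is neither positive nor free.

Otherwise $C(s)\subset M_0$ and the node is free. The group $\Gamma=\langle M_0\cap\Spin(V),B\rangle$ commutes with $C(B)\not\subset\tS$, so $z_-\notin[\Gamma,\Gamma]$ by \eqref{max}. It has abelian projection to $\SU(2)$, and the same projection to $\Spin(V)$ as $\tM$. Hence $z_-\notin[\tM,\tM]$, and the node is positive.
\end{proof}

An even-dimensional subspace $V'\subset V$ is \emph{central} if $\tS$ and $\tM$ preserve it and act on it with determinant one. By \eqref{sign}, this means that the lifts of $-1_{V'}$ lie in $\tS\cap\tM$. If $\dim V'=4$, both factors of $\Spin(V')$ are then nodes. If moreover $z_-\in[\tM,\tM]$, one of them is positive, because a lift of $-1_{V'}$ is $-1$ in one factor.

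Blocks of $V$ are taken over $\R$. A block is \emph{real} if $U$ is absolutely irreducible, and \emph{odd} if $\dim U$ is odd. For real blocks \eqref{block} holds with $\R$ and $\OO(k)$, and $\cY$ is an extension of $Y$ by $\pm1$. We take the summands of \eqref{block} as the $U_i$. An operator of nonzero degree is conjugate to its negative, so $\dim U$ is even if $Y\ne0$. Let $V^{\rm odd}$ be the sum of the odd blocks.

Suppose that $[A,B]\in z_\tau D$, where $\tau=\pm1$. Call a real block \emph{split} if $U\otimes\R[Y']$ has isometries $A_0,B_0$, of the same degrees as $A,B$, with commutator $\tau$.

\begin{Lem}\label{normal}
Assume that on each nonsplit real block with $k=2$, either $D$ acts trivially, or $Y=X$ and one of $A,B$ inverts the circle $\SO(2)$. Then the form on $\cC$ is nonzero. After multiplying $A,B$ by elements of $\tM^\circ$, we have $[A,B]=z_\tau\epsilon$, and $A,B$ preserve each of the $k$ copies of $U\otimes\R[Y']$ in each split block.
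\end{Lem}
\begin{proof}
On a split block, multiply $A,B$ by elements of $\SO(k)^{Y'}$ so that they preserve the copies and equal $A_0,B_0$ on all copies but the first. Then $\tau[A,B]$ is supported on the first copy and lies in $\SO(k)^{Y'}$, so it is trivial. By Lemma \ref{form} this modification can be made inside $D$, unless $k=2$ and $D$ acts trivially on the block. In that case the commutator on the block is already $\tau$, and we postpone the modification. On the other blocks, Lemma \ref{lift} makes the commutator equal to $\tau$ by a modification inside $D$.

Now $[A,B]\in z_\tau D\cap z_\tau\langle\epsilon\rangle$. As there is no $z$-pair, $\epsilon\in D$, and Lemma \ref{form} applies. After the postponed modifications the commutator still lies in $z_\tau\langle\epsilon\rangle$, so it is $z_\tau\epsilon$.
\end{proof}

\begin{Lem}\label{psi}
Let $X=\{0,\sigma\}$ and suppose that the form on $\cC$ is nonzero. Let $B\in\tM\setminus M_0$ permute the $U_i$ by an involution $i\mapsto i'$, and suppose that $[c,Bc']\ne\epsilon$ for all $c,c'\in\Delta$.
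\begin{itemize}
\item[(i)] Every $B$-invariant $c\in\cC$ commutes with $B$ and with $\Delta$.
\item[(ii)] The number of odd pairs $\{i,i'\}$ is even, and $\psi(c)=c_i+c_{i'}$ is the same for all of them. Let $\theta(c)$ be the sum of the $c_i$ over representatives of the odd pairs. Then $\psi,\theta$ are linearly independent on $\cC$, and $\langle c,c'\rangle=\psi(c)\theta(c')+\theta(c)\psi(c')$.
\end{itemize}
\end{Lem}
\begin{proof}
If $c$ is invariant, then $[c,Bc']\in\langle\epsilon\rangle$ for all $c'$, which gives (i). The vector supported on two odd pairs lies in $\cC$ and is invariant. So it is orthogonal to $\cC$, and $\psi$ is well defined. If there are $n$ odd pairs, the first equation defining $\cC$ reads $n\psi=0$. The formula for the form follows by expansion. As the form is nonzero, $\psi$ and $\theta$ are independent and $n$ is even.
\end{proof}

\begin{Lem}\label{four}
If $|X|=4$, every block has dimension divisible by $4$, and $\tM$ has determinant one on every block that is not odd.
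\end{Lem}
\begin{proof}
Apply \eqref{block} to $V\otimes\C$. If $\cY$ is abelian, $\tS$ permutes its $|Y|$ joint eigenspaces transitively, so $|Y|$ divides $\dim U$. Otherwise $Y=X$, and commutators in $\cY$ have the same signs as in $\SU(2)$. As $z$ acts on $V\otimes\C^2$ by $-1$, we get $-1\in\SU(k)$. So $k$ and $\dim U$ are both even. This proves the first assertion.

Take a block that is not odd. Then $M_0$ has determinant one on each isotypic component $E$. If there are several components, $\tM$ is generated by elements $m$ exchanging them in pairs, and $\det(m|E\oplus mE)=\det(-m^2|E)=1$.

Suppose that there is only one component. If $U$ is quaternionic, each $m$ is a product of an element of $\Sp(k)$ and an element commuting with $\Sp(k)$, and both have determinant one. If $U$ is complex, $m$ is linear or antilinear on a space of even complex dimension. If $U$ is real, $\det m=(\det y)^k$ for some $y\in\cY$. Here either $y=\pm1$, or $y$ has square $\pm1$ and trace zero. Since $k\dim U/2$ is even, $\det m=1$.
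\end{proof}

\begin{Lem}\label{step1}
There is a positive node.
\end{Lem}
\begin{proof}
Suppose not, and fix a node. Then $z_-\in[\tM,\tM]$, and $V$ has no central subspace of dimension $4$ or $8$.

\emph{Case $|X|=2$.} A real block with $Y=X$ has $\dim U$ even, and $k$ is even because $-1\in[\OO(k),\OO(k)]$. Such a block is central of dimension divisible by $4$, so it is all of $V$. If $k=2$, the determinant on $\OO(2)$ is a nontrivial character of $\tM$, so some $B\notin M_0$ inverts the circle. For any $k$, Lemmas \ref{meta} and \ref{normal} now show that the form on $\cC$ is nonzero. This is impossible without odd blocks.

So all real blocks have $Y=0$. Choose $A\in M_0$ and $B\notin M_0$ by Lemma \ref{meta}. All real blocks are split, with $A_0=\mathrm{diag}(1,-1)$, and we apply Lemma \ref{normal}. Then $A$ acts on $\bigoplus U_i$ as some $a\in\cC$, with $a_i\ne a_{i'}$ for all $i$.

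For $c'\in\Delta$, the commutator $[A,Bc']$ lies in $z_-\langle\epsilon\rangle$, so it equals $z_-\epsilon$. Hence $A$ commutes with $\Delta$, that is, $a$ is orthogonal to $\cC$. Also $[c,Bc']\ne\epsilon$ for $c\in\Delta$, since otherwise $[Ac,Bc']=z_-$. So Lemma \ref{psi} applies. As $\psi(a)=1$, it shows that $a$ is not orthogonal to $\cC$, a contradiction.

\emph{Case $|X|=4$.} Let $A,B$ have independent degrees $\alpha,\beta$. By Lemma \ref{meta} and projection to $\SU(2)$,
\begin{equation}\label{two}
z_-\in[u,A][u',B]D\qquad\text{for some }u,u'\in M_0.
\end{equation}
The group $\tS$ has determinant one on odd blocks. So $V^{\rm odd}$ is central by Lemma \ref{four}, and it is $V$ or $0$.

Suppose that $V^{\rm odd}=V$, with blocks indexed by $j$. Let $\varphi_j(\sigma)$ and $\varphi'_j(\sigma)$ be the values of $d$ for $u$ and $u'$ on the multiplicity space of $U_j\sigma$. By \eqref{two},
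$$
\varphi_j(\sigma)+\varphi_j(\sigma+\alpha)+\varphi'_j(\sigma)+\varphi'_j(\sigma+\beta)=k_j\qquad(\sigma\in X).
$$
Comparing $\sigma$ with $\sigma+\beta$ shows that $\varphi_j$ has sum zero, so it is affine. The second equation defining $\cC$ then gives $\sum_{j,\sigma}\varphi_j(\sigma)\sigma=0$, so $\sum_j\varphi_j$ is constant. The same holds for the $\varphi_j'$. Thus $\sum k_j$ is even, whereas $\sum k_j\dim U_j=3$.

So $V^{\rm odd}=0$. A block of dimension $4$ is not central, so $\tS$ would have nontrivial determinant on it. It would then be absolutely irreducible, and $M_0$ would act on it by scalars, contradicting \eqref{two}. Hence $V$ is a single block, with at most two isotypic components. If it is real with two components, then $k\dim U=6$ and $k$ is odd, so $-1_V$ has determinant $-1$ on both multiplicity spaces.

Let $Q=M_0/D$, and let $Z\subset Q$ be the image of the centre of $\Spin(V)\times\SU(2)$. By Lemma \ref{form}, $Q/Z$ has order at most two or is a torus of dimension at most two. In the first case, a generator $u$ gives a homomorphism $[u,\cdot]:\tM\to Z$ with image $[Q,\tM]$. In the second, either $X$ acts on $Q^\circ$ through a cyclic group, or some element of $X$ inverts $Q^\circ$. In all cases $[Q,\tM]$ is the union of the groups $[Q,m]$.

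By \eqref{two}, $z_-$ therefore lies in the derived group of $\langle M_0,m\rangle$ for some $m$. This group commutes with a circle in $\SU(2)$, contradicting \eqref{max} and Lemma \ref{node}.
\end{proof}

An orthogonal decomposition $V=V_1\oplus V_2\oplus V_3$ into four-dimensional spaces determines a group $R$ as in \S\ref{S9}. The given node $v_0$ and the two factors of $\Spin(V_j)$ form a line, and the adjoint modules of these two factors are the halves of $\Lambda^2V_j$. If $V_j\cong U\oplus U\sigma$ for an orthogonal plane $U$ of determinant $\delta$, these halves are
\begin{equation}\label{halves}
\delta\oplus\sigma\oplus(\delta+\sigma)\qquad\text{and}\qquad\delta\oplus(\mathrm{Sym}^2_0U)\sigma .
\end{equation}

\begin{Lem}\label{step2}
There is a free node.
\end{Lem}
\begin{proof}
Suppose not, and take a positive node. Then $|X|=4$, and Lemma \ref{meta} gives $A,B$ generating $X$ with $[A,B]\in z_+D$. Real blocks with abelian $\cY$ are split.

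Consider a real block with nonabelian $\cY$ and $k=2$; it is central. The group $\tS$ acts on $U$ through $\cY\cdot C(\cY)$, and maps onto $\cY/\pm1$. The centraliser $C(\cY)$ preserves a complex structure. So $\det U=0$ if and only if $\cY\subset\SO(U)$, that is, if and only if $4$ divides $\dim U$.
\begin{itemize}
\item If $\dim U=2$, the circle $\SO(2)$ lies in one factor of the spin group of the block. That factor is a free node, so this case does not occur.
\item If $\dim U=4$, a reflection in $\OO(2)$ gives $c\in\Delta$, and $[c,B]\in D$ by \eqref{sign}. Replacing $A$ by $Ac$ if necessary, we may assume that $A$ inverts the circle.
\item If $\dim U=6$, the block is $V$ and $\det U\ne0$. So $D$ acts trivially.
\end{itemize}
Thus Lemma \ref{normal} applies. The form on $\cC$ is nonzero, and we may assume that $A,B$ commute on $V$.

If $V$ were an odd block with $\dim U=3$, then $\cC$ would be generated by $-1_V$ and the form would vanish. So $V^{\rm odd}$ is a sum of $n\ge1$ spaces $V_j\cong\R[X]\eta_j$, where the $\eta_j$ are characters, each preserved by $\tS$, $A$ and $B$. All have determinant one there; for $A$ and $B$, this holds because they have trace zero and square $\pm1$.

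If $n=2$, the remaining block $V_3$ is central by Lemma \ref{four}. Suppose that $n=1$. Nonvanishing of the form means that $c\mapsto\sum_{\sigma}c_\sigma\sigma$, where $c_\sigma$ are the coordinates on $V_1$, maps $\cC$ onto $X$. So $X$ lies in the span of the determinants of the even $U_i$. These determinants are constant on blocks. Hence there are two more real blocks $V_2,V_3$, whose constituents $U_2,U_3$ have determinants forming a basis of $X$. The determinants of $\tS$ on $V_2$ and $V_3$ are equal, and are multiples of $\det U_2$ and $\det U_3$ respectively. So they vanish, $V_2$ and $V_3$ are central, and $\dim U_2=\dim U_3=2$.

For every $n$ we now have a group $R$ containing $S,A,B$, and each $V_j$ is odd or central. Consider the characters $T_v(A,\cdot)$ and $T_v(B,\cdot)$ of $\tS$. They lie in $X$ for $v=v_0$. By \eqref{halves}, they also do for a factor of $\Spin(V_1)$ and for a factor of $\Spin(V_2)$. By linearity they lie in $X$ for all $v$.

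Their determinant $q(v)\in\Lambda^2X=\F$ is a quadratic form on $\F^3$, so it takes the value $1$ an even number of times. As $q(v_0)=1$, the factors $v,v'$ of some $\Spin(V_j)$ have $q(v)=1$ and $q(v')=0$. Then $A_v$ and $B_v$ anticommute. As $A,B$ commute on $V_j$, the components $A_{v'}$ and $B_{v'}$ anticommute as well. So $s_{v'}$ is determined up to sign by $T_{v'}(A,s)$ and $T_{v'}(B,s)$. Since $q(v')=0$, the image of $S$ in $\SO(3)_{v'}$ has order at most two. By \eqref{halves}, $V_j$ is not odd. So it is central, and $\SU(2)_{v'}$ is a free node.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take a free node, with $X=\{0,\sigma\}$. Apply Lemmas \ref{meta} and \ref{normal} to $z_+$; all real blocks are split, with $A_0=1$. We find that $\epsilon\in[\Delta,\Delta]$, and we obtain $B\notin M_0$ permuting the $U_i$, with $i'=i$ if and only if $U_i\sigma\cong U_i$.

Let $t$ have order $4$ in the circle of the node. Then $[t,Bc']=(1,-1)$ for all $c'\in\Delta$. As there is no $z$-pair,
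\begin{equation}\label{no}
[c,Bc']\notin\{\epsilon,\zeta\epsilon\}\qquad(c,c'\in\Delta).
\end{equation}
So Lemma \ref{psi} applies. By \eqref{max} for $\langle\Delta,B,t\rangle$, the space $V_c$ is central whenever $c\in\cC$ is $B$-invariant. In particular $V_1=V^{\rm odd}$ is central.

Choose $c\in\cC$ with $\psi(c)=0$ and $\theta(c)=1$. The definition of $\cC$ gives
\begin{equation}\label{rel}
\sigma=\sum_{U_i\text{ even}}c_i\det U_i .
\end{equation}
As $c$ is not orthogonal to $\cC$, it is not $B$-invariant. So it has opposite signs on some even pair $V_2=U_2\oplus U_2\sigma$. This space is central. Choose $c'\in\cC$ with $\psi(c')=1$. Adding $c$ if necessary, we may assume that $c'$ anticommutes with $B$ on $V_1\oplus V_2$. Then
\begin{equation}\label{notall}
\text{$c'$ does not anticommute with $B$ on all of $V$.}
\end{equation}
Otherwise $[c',B]$ and $[c',Bc]$ would be the two lifts of $-1_V$, contradicting \eqref{no}.

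Since $\dim V_1\ge4$, it follows that $\dim U_2=2$. Put $\delta=\det U_2$. We have $\delta\ne0$ by absolute irreducibility, and $\delta\ne\sigma$ since $U_2\delta\cong U_2$. So \eqref{rel} requires a further even $U_i$, and $\dim V_1=4$. The complement $V_3$ of $V_1\oplus V_2$ is central and contributes $\delta+\sigma\ne0$ to \eqref{rel}. Thus $V_3=U_3\oplus U_3'$, where both summands are planes of determinant $\delta+\sigma$, and $c$ has opposite signs on them.

Write $V_1=U_1\oplus U_1\sigma$, with $U_1$ a sum of two characters. Let $\nu$ be the sum of the two coordinates of $c'$ on $V_3$. The condition $c'\in\cC$ gives
\begin{equation}\label{eta}
\det U_1\equiv(1+\nu)\delta\pmod\sigma .
\end{equation}
The groups $S$ and $M$ lie in the group $R$ defined by $V_1,V_2,V_3$. By \eqref{halves} for $V_1$ and $V_2$, and by linearity, $T_v(m,\cdot)\in\langle\sigma,\delta\rangle$ for all $v$ and all $m\in M$.

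Suppose that $U_3\sigma\cong U_3$. Then the same holds for $U_3'$, and $B$ preserves both planes. It acts on them by reflections, since a rotation could only have degree $0$ or $\delta+\sigma$. By \eqref{sign}, $B$ and $c$ anticommute in both factors of $\Spin(V_3)$. Therefore $\ker\sigma\cap\ker\delta$ acts on $V_3$ by scalars. The characters of $U_3$ and $U_3'$ vanish outside this subgroup, so $U_3\cong U_3'$. By Lemma \ref{form}, $D$ contains the lifts of $-1_{V_3}$. Then $z_-\in[c',B]D$, contradicting Lemma \ref{node}.

So $V_3=U_3\oplus U_3\sigma$, and $B$ exchanges the two planes. By \eqref{notall} we have $\nu=0$, and \eqref{eta} gives $\det U_1\in\{\delta,\delta+\sigma\}$. Put $f=(\sigma,\delta,\delta+\sigma):\tS\to F$. We read off the images of $\tS$ in the seven groups $\SO(3)$ from Lemma \ref{node} and \eqref{halves}.
\begin{itemize}
\item At $v_0$ the image is given by $f_0$.
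\item At both factors of $\Spin(V_1)$, and at one factor each of $\Spin(V_2)$ and $\Spin(V_3)$, it is given by an embedding of $F$.
\item At the two remaining factors it lies in $\OO(2)$, with $d=f_1$ and $d=f_2$ respectively.
\end{itemize}
The last two factors and $v_0$ are not collinear, and all embeddings $F\to\SO(3)$ are conjugate. So $S$ is conjugate into $S_9$. Equality follows from maximality and Lemma \ref{exotic}.
\end{proof}

\section{The most singular loci}

We return to complex groups.

\begin{Lem}\label{typeA}
Every maximal stabiliser $S$ has finite centre. Every simple factor of $M^\circ$ is of type $A$, and its normaliser in $M$ acts on it by inner automorphisms.
\end{Lem}
\begin{proof}
Case (A) is clear. In the other classical cases, $V$ is a sum of self-dual irreducible $S$-modules, on which $Z_S$ acts by signs. The multiplicities are $2$ in case (C) and at most $3$ in case (BD). In case (D), two nonzero $U_v$ are isomorphic only if $r=2$ and both are lines. So the multiplicities are $2$, $4$ or $6$. The last occurs only for $(n_v)=(\ell-3,1,1,1)$, where $M$ acts on that multiplicity space through $\SO_6$.

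For the elliptic groups in $E_6$ and $E_7$, we saw that $Z_S$ is finite, and $M\subset L$. A simple factor of $M^\circ$ is then of type $A_1$, or projects onto a factor $\SL_3$ of $[L,L]$. Finally, both circles of $S_9^\circ$ are inverted in $S_9$, and $C_G(S_9)^\circ$ is a torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The fixed locus of $S$ in $\Rep_z(\Pi,G)$ is $\Rep_z(\Pi,M)$. By \S\ref{adm} and maximality, each of its points has isotropy group exactly $S$, and its orbit has the same dimension as the closed orbit in its closure. So these orbits are closed. By the slice theorem \cite{Luna}, the stratum is closed, and $\Rep_z(\Pi,M)$ is a principal $N_G(S)/S$-bundle over it.

At a point $\rho\in\Rep_z(\Pi,M)$, the cokernel of the differential of the commutator map $M^{2g}\to M$ is dual to $(\operatorname{Lie}M)^\rho$; see \cite{Gol}. This space is $\operatorname{Lie}Z_S=0$. So $\Rep_z(\Pi,M)$ is smooth of dimension $(2g-1)\dim M$. As $N_G(S)^\circ=S^\circ M^\circ$, the stratum is smooth of dimension $(2g-2)\dim M$. (For smoothness of strata in general, see \cite[\S5.2]{Shu}.)

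Fix $\rho$. Let $T_1$ be the connected centre of $M^\circ$, and $H$ the simply connected cover of $[M^\circ,M^\circ]$. The group $\Pi$ acts on both through $\rho$. The map $u\mapsto u\rho$ sends the variety of cocycles $Z^1(\Pi,T_1\times H)$ to $\Rep_z(\Pi,M)$. It is finite and \'etale, because the source is open and closed in the pullback of the target along the finite \'etale map $(T_1\times H)^{2g}\to M^{2g}$. In particular all cocycles have finite isotropy groups. Passing to quotients gives a finite map
$$
H^1(\Pi,T_1)\times H^1(\Pi,H)\longrightarrow\Ch_z(\Pi,G)_{(S)}
$$
whose image contains the class of $\rho$.

The first factor is a diagonalisable group, so its components are isomorphic to tori. By Shapiro's lemma and Lemma \ref{typeA}, the second is a product of varieties $H^1(\Pi_i,\SL_{e_i})$, where $\Pi_i\subset\Pi$ has finite index and acts by inner automorphisms. Lifting this action to a $z_i$-twisted representation identifies $H^1(\Pi_i,\SL_{e_i})$ with $\Ch_{z_i}(\Pi_i,\SL_{e_i})$. Its isotropy groups are finite, so $z_i$ has order $e_i$ by case (A).

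The displayed map is thus a map of smooth varieties of equal dimension. It is a submersion, because the map from $Z^1(\Pi,T_1\times H)$ to the stratum is one. Hence it is \'etale.
\end{proof}

The Zariski tangent space of the scheme $\Rep_z(\Pi,G)$ at a point with isotropy group $S$ has dimension $(2g-1)\dim G+\dim S$ \cite{Gol}. By this measure, the most singular points in two infinite families lie outside the stratum of $G_z$.

\begin{Cor}\label{dim}
For $G=\Spin_{2\ell+1}$ and $G=\Sp_{4m}$, the stabiliser of largest dimension is unique up to conjugacy. It is $\Spin_{2\ell-1}$ and $\Sp_{2m}$ respectively, whereas $G_z^\circ$ is $\Spin_{2\ell-2}$ and $\SO_{2m}$. Its stratum is a disjoint union of $2^{2g}-1$ copies of $(\C^*)^{2g-2}$.
\end{Cor}
\begin{proof}
In Theorem \ref{A}, the dimension is largest exactly for the quadruple $(0,2\ell-1,1,1)$ and for $a=0$. In both cases $S$ is connected and $N_G(S)=SM$. Moreover $M^\circ\cong\C^*$ has index two in $M$, contains $z$, and is inverted by the other component.

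A twisted representation in $M$ induces one of the $2^{2g}-1$ nontrivial characters $\Pi\to M/M^\circ$. For a given character, choose standard generators so that only $B_1$ lies outside $M^\circ$. The relation becomes $A_1^2=z$. The possible pairs $(A_1,B_1)$ form one $M$-orbit with central isotropy group, and the other $2g-2$ generators range freely over $M^\circ$.
\end{proof}

\end{document}
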